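# Broken geodesics in spaces of bilinear structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non degenerate bilinear structures on a connected $n$-manifold $M$ form a manifold with pseudo Riemannian metrics $G^\alpha$, $\alpha\ne0$, in which nearby points are known to be joined by a geodesic. We show that for $n\ge3$ any two points of a component are joined by at most five geodesic segments, and by at most four if $M$ is compact or $\alpha<0$. Two segments never suffice for all pairs. The optimal number is three if $\alpha<0$ and $n\neq4$. It is also three if $\alpha>0$, $M$ is compact, and $TM$ has a non zero complex subbundle. For surfaces we determine the optimal number in all cases.

## Table of contents

0. Introduction
1. The general setup
2. Products of two rotations
3. The metrics with negative parameter
4. The metrics with positive parameter
5. Two segments do not suffice
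6. Surfaces

## 0. Introduction

Let $M$ be a connected smooth manifold of dimension $n$ without boundary, and let $\mathcal B$ be the manifold of its non degenerate bilinear structures. The main result of [Gil-Medrano, Michor, Neuwirther, 1992], cited below as [GMN], is an explicit formula for the geodesics of the metrics $G^\alpha$ on $\mathcal B$. It shows that the exponential mapping is a diffeomorphism near the zero section [GMN, 2.6 and 2.8], so that neighbouring structures are joined by a geodesic. This extends the results of [Freed, Groisser, 1989] and [Gil-Medrano, Michor, 1991] on Riemannian metrics. Here we remove the hypothesis that the two structures are close, and count the geodesic segments which are then needed.

In section 1 we describe the image of the exponential mapping and state the main theorem, 1.4. The problem becomes one of writing an automorphism of $TM$ as a product of exponentials, each exponent being subject to a quadratic inequality. Section 2 treats orthogonal automorphisms by Morse theory. Sections 3 and 4 give the upper bounds for the two signs of $\alpha$, section 5 gives the lower bound, and section 6 deals with surfaces. The optimal number turns out to be three for the DeWitt parameter $\alpha=\frac1n-1$ on every manifold of dimension $3$ or $\ge5$, and for every $\alpha$ on every compact 3-manifold. We do not decide whether it is three in all cases with $n\geq3$.

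The closest earlier result concerns a single fiber. By [Dolcetti, Pertici, 2014], two segments suffice in each component of $GL(n,\mathbb R)$ with the trace metric. We follow them in using the polar decomposition and the positivity of the spectrum of a product of two positive matrices. For null homotopic complex matrix functions whose size is large compared with the dimension of the base, five exponentials suffice by [Phillips, 1994] and four by [Brudnyi, 2020]. Automorphisms of vector bundles are factored into unipotent ones in [Hultgren, Wold, 2019], where the number of factors is left as a question. In our problem the bundle is real and may be non trivial, its rank equals the dimension of the base, and the exponents are constrained. Section 2 uses Bott's Morse theory of compact groups, as presented in [Milnor, 1963], and the argument for avoiding saddle points in [Lee et al., 2017].

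## 1. The general setup

**1.1. The metrics.** A *field* is a section of $L(TM,TM)$, smooth unless we say otherwise. The identity is $I$, and $H_0$ is the trace free part of $H$. Tangent vectors at $b\in\mathcal B=C^\infty(GL(TM,T^*M))$ have the form $bH$, where $H$ has compact support, and
$$G^\alpha_b(bH,bH)=\int_M\big(\operatorname{tr}(H_0^2)+\alpha(\operatorname{tr}H)^2\big)\operatorname{vol}(b),\qquad\alpha\ne0 .$$
We use the topology of [GMN, 1.1]. The component of $b$ is $b\,\mathcal G$, where $\mathcal G$ is the group of null homotopic automorphisms of $TM$. Here and below, null homotopies are constant outside a compact set.

By [GMN, 2.6] the geodesic with initial velocity $bH$ is
$$b\exp\Big(\tfrac2n\log p(t)\,I+\int_0^t\frac{ds}{p(s)}\,H_0\Big),\qquad p(t)=\big(1+\tfrac t4\operatorname{tr}H\big)^2+\frac{t^2}{16\alpha}\operatorname{tr}(H_0^2),$$
and it exists as long as $p>0$ on $M$. We call a field $X$ *admissible* if it has compact support and
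$$\tfrac1\alpha\operatorname{tr}(X_0^2)<16\pi^2\quad\text{on }M .$$

**1.2. Lemma.** *The geodesics $[0,1]\to\mathcal B$ starting at $b$ correspond bijectively to the admissible fields $X$, the end point being $be^X$.*

*Proof.* Put $w_\pm=1+\frac14\big(\operatorname{tr}H\pm i\sqrt{\operatorname{tr}(H_0^2)/\alpha}\big)$, so that $p(t)=(1-t+tw_+)(1-t+tw_-)$. Then $p>0$ on $[0,1]$ if and only if $w_\pm\notin(-\infty,0]$. In that case the exponent at $t=1$ is
$$X=\tfrac2n\log(w_+w_-)\,I+\frac{\log w_+-\log w_-}{w_+-w_-}\,H_0 ,$$
with principal logarithms. Hence $\log w_\pm=\frac14\operatorname{tr}X\pm i\sigma$ with $\sigma^2=\operatorname{tr}(X_0^2)/16\alpha$, and $X$ is admissible. The inverse mapping is given for all admissible $X$ by
$$\operatorname{tr}H=4\big(e^{\operatorname{tr}X/4}\cos\sigma-1\big),\qquad H_0=e^{\operatorname{tr}X/4}\,\frac{\sin\sigma}{\sigma}\,X_0 .\qquad\square$$

**1.3. The number of segments.** Let $N=N_\alpha(M)\le\infty$ be the least number such that any two points in a component of $(\mathcal B,G^\alpha)$ are joined by a broken geodesic with at most $N$ segments. By 1.2 it is the least number such that each $A\in\mathcal G$ is a product $e^{X_1}\cdots e^{X_N}$ with admissible $X_i$.

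By a *complex subbundle* of $TM$ we mean a non zero subbundle equipped with a complex structure.

**1.4. Theorem.** *Let $n\ge3$.*

1. *$N\ge3$ for every $M$ and every $\alpha\neq0$.*
2. *Let $\alpha<0$. Then $N=3$ if $n\ne4$, and $N\le4$ if $n=4$.*
3. *Let $\alpha>0$. Then $N\le5$. If $M$ is compact then $N\le4$, and if moreover $TM$ has a complex subbundle then $N=3$.*

*For $n=2$ and $\alpha>0$ we have $N=2$ if $M$ is orientable, and $N=3$ otherwise. For $n=2$ and $\alpha<0$ we have $N=\infty$.*

The proof is given in 3.4, 4.2, 5.2 and 6.1.

**1.5. Conventions.** We fix a Riemannian metric on $M$ and put $|X|^2=\operatorname{tr}(XX^t)$. *Positive* means symmetric and positive definite. Let $\mathcal K$ be the group of orthogonal elements of $\mathcal G$. By the polar decomposition these are null homotopic through orthogonal fields, and each $A\in\mathcal G$ is a product $KP$ with $K\in\mathcal K$ and $P$ positive.

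## 2. Products of two rotations

**2.1. A norm.** Let $E\to M$ be a Euclidean vector bundle of rank $r\ge3$. The groups $\operatorname{Spin}(E_x)$ form a bundle $\operatorname{Spin}(E)$; no spin structure is needed for this. For $X\in\mathfrak{so}(E_x)$ let $\|X\|$ be the operator norm of $\operatorname{ad}X$ on $\mathfrak{so}(E_x)$. If $\theta_1\ge\theta_2\ge\dots\ge0$ are the rotation angles of $X$, then $\|X\|=\theta_1$ for $r=3$ and $\|X\|=\theta_1+\theta_2$ for $r\ge4$. We measure lengths of paths with this norm.

A smooth section $X$ of $\mathfrak{so}(E)$ is *short* if it has compact support and $\|X\|<2\pi$ everywhere.

**2.2. Lemma.** *A piecewise smooth path $\gamma$ in $\operatorname{Spin}(r)$ starting at $1$, of length $L<2\pi$, has the form $e^{X(t)}$ with $X(0)=0$ and $\|X(t)\|\le L$. The lift $X$ depends continuously on $\gamma$.*

*Proof.* The exponential mapping is a local diffeomorphism on $\|X\|<2\pi$, so it suffices to prove the estimate as long as the lift exists. We have
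$$\omega:=\gamma^{-1}\dot\gamma=\frac{1-e^{-\operatorname{ad}X}}{\operatorname{ad}X}\dot X=\dot X+[X,C]$$
for some $C$. So $X+h\dot X=\operatorname{Ad}(e^{hC})(X+h\omega)+O(h^2)$, and the upper right derivative of $\|X\|$ is at most $\|\omega\|$. $\square$

**2.3. Lemma.** *The Morse index of the geodesic $e^{tZ}$, $0\le t\le1$, in $\operatorname{Spin}(r)$ is at least $\max(4,2r-4)$ if $\|Z\|>4\pi$, and at least $6$ if $\|Z\|>6\pi$.*

*Proof.* The index is $2\sum_\beta\#\{j\ge1:2\pi j<|\beta(Z)|\}$, summed over the positive roots [Milnor, 1963, 15.1 and 20.5]. The root with value $\|Z\|$ contributes at least $4$, respectively $6$.

For $r\ge5$ consider the pairs of roots $(\theta_1\pm\theta_j,\theta_2\mp\theta_j)$ with $j\ge3$, together with $(\theta_1,\theta_2)$ if $r$ is odd. These are $r-4$ disjoint pairs, each with sum $\|Z\|>4\pi$. So each contributes at least $2$. $\square$

**2.4. The bundle of polygons.** Let $K$ be a smooth section of $\operatorname{Spin}(E)$ and let $\nu$ be a large integer. Let $\mathcal P_x$ be the manifold of sequences $1=p_0,p_1,\dots,p_\nu=K(x)$ in $\operatorname{Spin}(E_x)$ with $p_{i-1}^{-1}p_i=e^{\xi_i}$ and $\|\xi_i\|<1$. Their union $\mathcal P$ is an open subset of a fiber bundle over $M$. Put
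$$\ell=\nu\max_i\|\xi_i\|.$$
This is the maximal speed of the corresponding broken geodesic, parametrized by $[0,1]$.

The fiberwise negative gradient flow $\Phi_s$ of the energy $\frac12\sum|\xi_i|^2$ is given by $\dot p_i=p_i(\xi_{i+1}-\xi_i)$. With $\xi_0=\xi_1$ and $\xi_{\nu+1}=\xi_\nu$ we get
$$e^{\xi_i(s+h)}=e^{h\xi_{i-1}}e^{(1-2h)\xi_i}e^{h\xi_{i+1}}+O(h^2).$$
By 2.2 it follows that $\ell$ does not increase along the flow. So each forward orbit stays in a compact set. The energy is real analytic on $\mathcal P_x$, hence each orbit converges to a critical point [Łojasiewicz, 1984].

The critical points are unbroken geodesics $e^{tZ}$, with $\ell=\|Z\|$. Their index is the Morse index [Milnor, 1963, 16.2].

**2.5. Lemma.** *Let $D\subset M$ be a finite union of smooth simplices of dimension $\le d$. Suppose that all critical points over $D$ with $\ell\ge c$ have index $>d$. Then a continuous section $\sigma$ of $\mathcal P$ can be changed in a compact neighbourhood of $D$ so that $\ell\circ\sigma<c$ on $D$, while $\ell\circ\sigma$ increases everywhere by less than a prescribed positive amount.*

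*Proof.* Consider such a critical point as a fixed point of the local diffeomorphism $\Phi_1$ of $\mathcal P$. Its unstable space is vertical and has dimension $>d$. By the center stable manifold theorem [Shub, 1987, III.7], the points whose forward orbits remain in a small neighbourhood of it lie on a $C^1$-submanifold tangent to a complement of the unstable space. After shrinking, this submanifold is transversal to the fibers.

Countably many of these neighbourhoods cover the critical points in question. Taking preimages under the iterates of $\Phi_1$, we see that all points converging to them lie on countably many $C^1$-submanifolds of codimension $>d$, transversal to the fibers.

Smooth $\sigma$ near $D$ and embed it in a finite dimensional family of small perturbations, submersive in the parameter at each point of $D$. By counting dimensions, almost every member avoids these submanifolds over $D$. For such a member each orbit over $D$ enters the open, forward invariant set $\{\ell<c\}$. By compactness this happens before some time $T$. Now apply $\Phi_{T\chi(x)}$, where $\chi$ is a cutoff function equal to $1$ on $D$. $\square$

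**2.6. Theorem.** *Let $K$ be a smooth null homotopic section of $\operatorname{Spin}(E)$. Suppose that $n<\max(4,2r-4)$, or that $n=4$ and $K(x_0)=1$ at some point $x_0$. Then $K$ is a uniform limit of products $e^Xe^Y$ with short $X$ and $Y$.*

*Proof.* A smooth null homotopy gives, for all large $\nu$, a section $\sigma$ of $\mathcal P$ which is trivial outside a compact set, with $\ell\circ\sigma$ bounded independently of $\nu$. Let $0<\eta<1$ and $c=4\pi+\eta$.

It suffices to achieve $\ell\circ\sigma<c+\eta$ everywhere. Indeed, we then cut each polygon at the times $t_0=2\pi/(c+\eta)$ and $2t_0$. By 2.2 the first two pieces give continuous $X,Y$ of norm $<2\pi$, which can be approximated by short sections. The third piece has length at most $2\eta$.

In the first case 2.3 and 2.5, with $d=n$, finish the proof.

In the second case we may assume $r\le4$, so that the group is $SU(2)$ or $SU(2)^2$. There $e^Z=1$ implies $\|Z\|\in4\pi\mathbb Z$. Hence over a neighbourhood $O$ of $x_0$ all critical points with $\ell\ge c$ have $\ell>6\pi$, and so have index $\ge6$. We shall push the long polygons into $O$.

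Triangulate $M$ so finely that the simplices containing $x_0$ lie in $O$. We also require that on any two adjacent 4-simplices, in some orthonormal frame,
$$K(y)^{-1}K(x)=e^{\zeta(y,x)},\qquad\|\zeta\|<\eta .$$
Since $M$ is connected, we can choose distinct 4-simplices $\Delta_1,\dots,\Delta_m$ covering the support of $\ell\circ\sigma$, with $x_0\in\Delta_m$, such that each $\Delta_j$ with $j<m$ shares a 3-face with a later one. Take $\nu>\max\ell\circ\sigma+m\eta+1$. By 2.3 and 2.5 we may assume $\ell\circ\sigma<c$ on all their 3-faces.

We treat $j=1,\dots,m-1$ in turn. Let $\tau$ be a common face of $\Delta_j$ and $\Delta_k$, where $k>j$. Choose a continuous map $\varphi$ of the ball $\Delta_j\cup\Delta_k$ to itself which fixes its boundary and retracts $\Delta_j$ onto its faces other than $\tau$. On this ball replace $p_i(x)$ by
$$p_i(\varphi x)\exp\big(\tfrac i\nu\zeta(\varphi x,x)\big).$$
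By 2.2 the new value of $\ell$ at $x$ is less than the old value at $\varphi x$ plus $\eta$. In particular it is $<c+\eta$ on $\Delta_j$. Then use 2.5 to restore $\ell\circ\sigma<c$ on $\tau$, with an increase so small that all strict inequalities obtained so far persist.

Finally apply 2.5 to $\Delta_m\subset O$ with $d=4$. $\square$

**2.7. Corollary.** *Let $n\ge3$. Let $\mathcal K_2\subset\mathcal K$ consist of the uniform limits of products $e^Xe^Y$ with short skew fields $X,Y$.*

1. *If $n\ne4$, or $M$ is not compact, or $TM$ has a complex subbundle, then $\mathcal K_2=\mathcal K$.*
2. *Let $n=4$, and let $\tilde K$ be a null homotopic lift of $K\in\mathcal K$ to $\operatorname{Spin}(TM)$. If $Z$ is a skew field with compact support and $e^Z=\tilde K$ at some point, then $Ke^{-Z}\in\mathcal K_2$.*

*Proof.* Everything follows at once from 2.6, except for a compact 4-manifold with a complex subbundle. In that case we identify sections of $\operatorname{Spin}(TM)$ with sections of the $SU(2)$-bundle $\operatorname{Spin}(\Lambda^2_+)$ over the orientation cover $\hat M$.

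Take the complex structure to be orthogonal and extend it by zero to a skew field. Its self dual part vanishes nowhere on $\hat M$ if the subbundle has real rank 2. It vanishes nowhere on one of the two components of $\hat M$ if the rank is 4. On such a component $-1=e^u$ for a section $u$ with $\|u\|=2\pi$.

On each component, either $\tilde K$ takes the value $1$ and 2.6 applies, or $-\tilde K=e^Y$ with $Y$ short. In the latter case, if $u$ exists there, then $\tilde K=\lim_{t\uparrow1}e^{tu}e^Y$. If the latter case occurs on the component without $u$, we first replace $\tilde K$ by $-\tilde K$ on all of $\hat M$. This is again a null homotopic lift of $K$, and it is a single exponential on that component. $\square$

## 3. The metrics with negative parameter

**3.1.** Let $\alpha<0$, $n\ge3$, and $\delta=4\pi\sqrt{-\alpha}$. Admissibility now means $\operatorname{tr}(X_0^2)>-\delta^2$. A short skew field need not be admissible, so we shall add a commuting symmetric part to it. We call a short skew field $X$ *good* if $X^2$ is not scalar at any point where $|X|\ge\delta$. This property persists under uniformly small perturbations with compact support.

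**3.2. Lemma.** *Each $K\in\mathcal K$ is a uniform limit of products of $k$ exponentials of good fields, where $k=2$ for $n\ne4$ and $k=3$ for $n=4$.*

*Proof.* For odd $n$ every short skew field is good, since it has a kernel. For $n=2m$ the non zero skew matrices with scalar square are the multiples of orthogonal complex structures, and they have codimension $m^2-1$. For $m\ge3$ this exceeds $n$, so good fields are dense among the short ones. Thus 2.7 settles $n\ne4$.

Let $n=4$ and write locally $X=X_++X_-$ in $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. Then $X^2$ is scalar if and only if $X_+=0$ or $X_-=0$. After a small change of $K$, its lift has a logarithm at some point whose two components are non zero and of norm $<2\pi$. Extend this logarithm constantly in an orthonormal frame and multiply by a cutoff function. This gives a good field $Z$. By 2.7(2), $K$ is a limit of products $e^Xe^Ye^Z$ with $X,Y$ short. It remains to apply the following claim twice.

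*If $X$ is short and $Z$ is good, then $e^Xe^Z$ is a limit of products $e^{X'}e^{Z'}$ with $X'$ and $Z'$ good.*

After perturbing $X$, the compact set $\Gamma$ where $|X|\ge\delta$ and $X^2$ is scalar lies on a one dimensional submanifold. Near $\Gamma$ name the two summands so that $X_-=0$ on $\Gamma$. After perturbing $Z$ we may assume that along $\Gamma$ the elements $X_+,Z_+$ are linearly independent and $Z_-\ne0$. These conditions, and $|X_-|<\delta$, then hold on a neighbourhood $O$ of $\Gamma$.

Let $0\le\chi\le1$ have compact support in $O$ and equal $1$ on $\Gamma$. Put $X'=X-\chi X_+$. At a point of $O$ where $X'_+=0$ we have $|X'|<\delta$. At one where $X_-=0$ we have either $|X'|\le|X|<\delta$ or $X'=0$. So $X'$ is good.

On $O$ the element $e^{Z_+}$ does not commute with $X_+$, so $e^{\chi X_+}e^{Z_+}\ne\pm1$ in $SU(2)$. This product therefore equals $e^{Z'_+}$ for a unique $Z'_+$ with $0<\|Z'_+\|<2\pi$. Put $Z'=Z'_++Z_-$ on $O$ and $Z'=Z$ elsewhere. Then $Z'$ is good and $e^{X'}e^{Z'}=e^Xe^Z$. $\square$

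**3.3. Lemma.** *Let $X$ be good and let $P$ be a continuous positive field. Then there are a continuous field $X'$ with compact support and a continuous positive field $P'$ such that*
$$Pe^{X'}=e^XP',\qquad\operatorname{tr}\big((X'_0)^2\big)>-\delta^2 .$$
*Moreover the operator norms of $P'^{\pm1}$ are at most $e^{|X|}$ times those of $P^{\pm1}$.*

*Proof.* Put $B=(X^2)_0$. Since $X$ is good, there is a constant $C>0$ with $C|B|\ge|X|$ wherever $|X|\ge\delta$. Let
$$S=\min(|X|,C|B|)\,\frac B{|B|},$$
with $S=0$ where $B=0$. This field is continuous, symmetric, trace free, and commutes with $X$. The field $T=S+X$ satisfies $\operatorname{tr}(T_0^2)=|S|^2-|X|^2>-\delta^2$.

At each point, filter the tangent space by the sums $\mathcal F_{\le s}$ of the eigenspaces of $S$ with eigenvalues $\le s$. Let $Q$ act as $e^s$ on the complement of $\mathcal F_{<s}$ in $\mathcal F_{\le s}$ which is orthogonal for $\langle P\,\cdot,\cdot\rangle$. Then $PQ$ is positive and lies between $e^{-|S|}P$ and $e^{|S|}P$.

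The field $Q$ is continuous, also where eigenvalues of $S$ meet. Indeed, it can be computed by Gram–Schmidt from any ordered orthonormal eigenbasis of $S$, and along a convergent sequence of points such bases have convergent subsequences.

Put $U=Qe^X$ and $P'=e^{-X}PQe^X$, so that $PU=e^XP'$. The operator $U$ preserves the filtration and has block diagonal part $e^T$. It remains to find a continuous real logarithm $X'$ of $U$ with the same characteristic polynomial as $T$.

Where no rotation angle of $X$ equals $\pi$, the inequality $\|X\|<2\pi$ shows that $\exp$ is injective on the spectrum of $T$. There we put $X'=f(U)$, where $f$ is the holomorphic inverse of $\exp$ near this spectrum.

Near a point where one angle equals $\pi$, all other angles are smaller than $\pi$. So the rotation plane $\Pi$ of that angle varies continuously, and $S$ is a scalar $s$ on it. The eigenvalues of $e^T$ on $\Pi$ are separated from the other ones. Let $\Pi'$ be the corresponding spectral plane of $U$. It lies in the $U$-invariant space $\mathcal F_{<s}\oplus\Pi$, so the orthogonal projection $\Pi'\to\Pi$ is an isomorphism which intertwines $U$ and $e^T$. We define $X'$ on $\Pi'$ by transporting $T|_\Pi$, and on the complementary spectral subspace as before.

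The two definitions are continuous and agree where both apply. Finally, $X'=0$ where $X=0$. $\square$

**3.4. Theorem.** *For $\alpha<0$ and $n\ge3$ we have $N\le3$ if $n\ne4$, and $N\le4$ if $n=4$.*

*Proof.* Let $A=KP\in\mathcal G$. By 3.2 we can write $K=e^{X_1}\cdots e^{X_k}e^W$ with good $X_i$ and with $W$ arbitrarily small. Starting from $P_0=I$, lemma 3.3 gives $P_{i-1}e^{X_i'}=e^{X_i}P_i$. Hence
$$A=e^{X_1'}\cdots e^{X_k'}\,R,\qquad R=P_k^{-1}e^WP .$$
Since $|X_i|\le2\pi\sqrt n$, the values of $P_k$ and $P$ in orthonormal frames lie in a compact set of positive matrices which does not depend on the approximation.

A product of two positive matrices has positive spectrum, so its principal logarithm $L$ satisfies $\operatorname{tr}(L_0^2)\ge0$. For $W$ small enough, $R$ therefore has a principal logarithm satisfying the admissibility inequality. All these strict inequalities persist when the $X_i'$ are replaced by close smooth approximations with compact support. Then $R$ is smooth and equals $I$ outside a compact set, and $A$ is a product of $k+1$ admissible exponentials. $\square$

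**Remark.** For $n=4$ and $\alpha\le-\frac12$ every short skew field has $|X|^2<8\pi^2\le\delta^2$, so it is good. Then $N\le3$ on all 4-manifolds covered by 2.7(1). This includes the DeWitt parameter $\alpha=-\frac34$.

## 4. The metrics with positive parameter

For $\alpha>0$ all skew fields with compact support are admissible, and the difficulty lies in the positive factor. We make it admissible by combining it with a fast rotation.

**4.1. Lemma.** *Let $\alpha>0$. Let $O\subset M$ be an open set over which $TM$ has a complex subbundle $F$. Let $P$ be a positive field equal to $I$ outside a compact set $C\subset O$. Then there are an admissible field $L$ with support in $O$ and an $\varepsilon>0$ such that:*

1. *$e^LP^{-1}$ is orthogonal.*
2. *If a field $W$ vanishes outside $C$ and $|W|<\varepsilon$, then $e^We^L$ is the exponential of an admissible field.*

Property (2) persists, with the same $\varepsilon$, if $L$ is conjugated by an orthogonal field.

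*Proof.* Take the complex structure $J$ to be orthogonal, and extend it by zero on $F^\perp$. The block Cholesky decomposition gives a smooth field $T$ on $O$ with $T^tT=P^2$ and $TF=F$, whose diagonal blocks $T_1$ on $F$ and $T_2$ on $F^\perp$ are positive. Put $U=e^{\pi J/2}T$. Then $UP^{-1}$ is orthogonal. The diagonal blocks of $U$ are $JT_1$ and $T_2$, and $JT_1$ is similar to the invertible skew operator $T_1^{1/2}JT_1^{1/2}$.

For a positive integer $\nu$ let $f(z)=\log z$ near the positive real axis, and $f(z)=\log z\pm2\pi i\nu$ near the upper, respectively lower, imaginary half axis. Then $f(U)$ is a smooth real logarithm of $U$. The real parts of its eigenvalues are bounded independently of $\nu$, and at least two eigenvalues have imaginary parts $\pm(\frac\pi2+2\pi\nu)$. So $\operatorname{tr}(f(U)_0^2)<0$ for large $\nu$.

Outside $C$ we have $f(U)=(\frac\pi2+2\pi\nu)J$, which is skew. Hence $L=\chi f(U)$ is admissible and satisfies (1), if $\chi$ has compact support in $O$ and equals $1$ near $C$. For (2) use $f(e^We^L)$ near $C$ and $L$ elsewhere. $\square$

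**4.2. Theorem.** *For $\alpha>0$ and $n\ge3$ we have $N\le5$. If $M$ is compact then $N\le4$, and if moreover $TM$ has a complex subbundle then $N\le3$.*

*Proof.* Let $A=KP\in\mathcal G$. In the last case 4.1 with $O=C=M$ gives $A=K'e^L$ with $K'\in\mathcal K$. By 2.7 we have $K'=e^Xe^Ye^W$ with skew $X,Y,W$ and $|W|<\varepsilon$. So $A=e^Xe^Y(e^We^L)$ has three admissible factors.

In general, triangulate $M$. Let $O_1$ be the complement of the dual 1-skeleton, and let $O_2$ be the complement of the $(n-2)$-skeleton. These sets cover $M$ and deform onto complexes of dimension $\le n-2$. The Stiefel manifold of 2-frames in $\mathbb R^n$ is $(n-3)$-connected, so $TM$ has a complex subbundle over each $O_i$.

Let $\chi_1,\chi_2$ be a subordinate partition of unity. Apply 4.1 to $P^{\chi_i}$, taking $C=\operatorname{supp}\chi_i$ if $M$ is compact. We get $e^{L_i}=k_iP^{\chi_i}$ with orthogonal $k_i$. Then
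$$A=K'e^{L_1'}e^{L_2},\qquad K'=Kk_1^{-1}k_2^{-1}\in\mathcal K,\qquad L_1'=k_2L_1k_2^{-1}.\tag{$*$}$$

We may assume $K'\in\mathcal K_2$. This is automatic unless $n=4$. In that case choose $Z$ for $K'$ as in 2.7(2), with support disjoint from that of $L_2$, and replace $K',L_1',L_2$ by $K'e^{-Z}$, $e^ZL_1'e^{-Z}$, $Z+L_2$. This preserves admissibility and 4.1(2).

Now $K'=e^Xe^Ye^W$ with skew fields of compact support, where $W$ is arbitrarily small. This gives five admissible factors. If $M$ is compact, put $W_i=\chi_iW$ and $L_1''=e^{W_2}L_1'e^{-W_2}$. Then
$$A=e^Xe^Y\,(e^{W_1}e^{L_1''})\,(e^{W_2}e^{L_2})$$
has four admissible factors by 4.1(2). $\square$

**4.3. Remark.** Almost complex, almost contact, and parallelizable manifolds of dimension $\ge3$ have complex subbundles. So does every compact 3-manifold. There $\mathfrak{so}(TM)$ is orientable with second Stiefel–Whitney class $w_2(M)+w_1(M)^2=0$. Hence it is trivial, and the image of a nowhere vanishing skew field is an oriented plane field.

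## 5. Two segments do not suffice

We construct an automorphism for which any factorization $e^Xe^{-Y}$ forces $X$ and $Y$ to commute along a sphere. The following lemma then gives a contradiction.

**5.1. Lemma.** *For each $n\ge3$ there are $p\le n-1$ and a smooth family $(f_w)_{w\in S^p}$ of loops at $I$ in $SO(n)$ which is not homotopic in $GL(n,\mathbb R)$ to a continuous family of homomorphisms $\mathbb R/\mathbb Z\to GL(n,\mathbb R)$.*

*Proof.* An oriented bundle $\zeta$ of rank $n$ over $S^{p+2}$ has a clutching function in $\pi_{p+1}SO(n)=\pi_p\Omega SO(n)$. This is a family $f$ of contractible loops. The bundle $V$ over $S^p\times S^2$ clutched by $f$ is the pull back of $\zeta$ by a map of degree $\pm1$.

Suppose that $f$ is homotopic to a family of homomorphisms. Their weight spaces decompose the trivial bundle over $S^p$ as $F_0\oplus\bigoplus_{j>0}F_j$, where $F_j$ is complex for $j>0$. With the Hopf line bundle $\mathcal L$ over $S^2$ we get
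$$V\cong F_0\oplus\bigoplus_{j>0}F_j\otimes\mathcal L^j .$$
Since the loops are contractible, $\sum_jj\operatorname{rank}_{\mathbb C}F_j$ is even. For $p=2$ or $6$ put $a_j=\langle\operatorname{ch}F_j,[S^p]\rangle$, which is an integer by Bott's integrality theorem. Conjugation changes its sign, so
$$\kappa:=\langle\operatorname{ch}(\zeta\otimes\mathbb C),[S^{p+2}]\rangle=\pm2\sum_jja_j .$$
We now choose $\zeta$ so as to reach a contradiction.

*For $n\ge8$* take $p=6$, and let $\zeta$ be the octonionic Hopf bundle plus a trivial bundle. Then $\kappa=\pm1$ is odd.

*For $n=7$* take $p=6$. In $\pi_7SO(8)$, twice the Hopf bundle minus $TS^8$ has Euler number zero. So it reduces to a bundle $\zeta$ of rank 7, with $\kappa=\pm2$. Then some $a_j\ne0$, which forces $F_j$ to have rank 3. It is therefore the only complex summand, and $j=1$. This contradicts the parity condition.

*For $n=4,5$* take $p=2$ and the quaternionic Hopf bundle, plus a trivial line if $n=5$. Then $\kappa=\pm2$, so $F=\bigoplus_{j\text{ odd}}F_j$ has $w_2(F)\ne0$. The complex rank of $F$ is even, hence equal to 2. Its complement in the trivial bundle has real rank $\le1$, which gives $w_2(F)=0$.

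*For $n=3$* take $p=2$ and $\zeta=\Lambda^2_+S^4$, with $\kappa=\pm4$. There is a single complex line $F_j$. The parity condition makes $j$ even, and $w_2(F_j)=0$ makes $a_j$ even. So $8$ would divide $\kappa$.

*For $n=6$* take $p=4$ and $\zeta=TS^6$. The Euler class of $V$ is $\pm e(F_0)\prod_jc_{\rm top}(F_j\otimes\mathcal L^j)$, and it has to evaluate to $\pm2$. So $F_0$ has rank 4 or 0.

- If the rank is 4, there is one trivial line $F_j$, with $j$ even. Then $F_0$ is stably trivial, so $e(F_0)$ is even, and the Euler number of $V$ is divisible by 4.
- If the rank is 0, at most one $F_j$ has rank $\ge2$, and $0=p_1=-2\sum c_2(F_j)$. So all Chern classes of the $F_j$ vanish, and the Euler class is a multiple of $c_1(\mathcal L)^3=0$. $\square$

**5.2. Theorem.** *For every $M$ of dimension $n\ge3$ there is an $A\in\mathcal G$ which is not a product of two exponentials of continuous fields. In particular $N\ge3$ for all $\alpha$.*

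*Proof.* We work in a chart $\mathbb R^n\subset M$. Let $f$ be as in 5.1, and let $\gamma$ be a smooth loop generating $\pi_1SO(n)=\mathbb Z/2$. Choose two embedded copies $\Sigma_0,\Sigma_1$ of $S^p$ with disjoint tubular neighbourhoods and projections $q$. Let $\chi$ be a cutoff function with compact support in these neighbourhoods, equal to 1 near $\Sigma=\Sigma_0\cup\Sigma_1$. Put
$$A_t(x)=(\gamma^if_{q(x)})(t\chi(x))$$
on the neighbourhood of $\Sigma_i$, and $A_t=I$ elsewhere. Then $A_0=I$, and $A_1=I$ near $\Sigma$.

Next let
$$R(x)=\sum_l\varepsilon_l\,\phi_l(\operatorname{dist}(x,\Sigma))\,E_l .$$
Here the $\phi_l$ are bump functions on disjoint small intervals tending to $0$, and $E_l$ runs periodically through a basis of the $n\times n$ matrices. The $\varepsilon_l>0$ decrease so fast that $R$ is smooth and $|R|<1$. Then $A=A_1(I+R)$ lies in $\mathcal G$, with null homotopy $A_t(I+tR)$.

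Suppose that $A=e^Xe^{-Y}$. Near $\Sigma$ we have $e^X-e^Y=Re^Y$. Since $\operatorname{tr}(e^X[X,Y])=\operatorname{tr}(e^Y[X,Y])=0$, it follows that
$$\operatorname{tr}(R\,e^Y[X,Y])=0 .$$
Each point of $\Sigma$ is a limit of points where $R$ is a non zero multiple of any prescribed basis element. By continuity $[X,Y]=0$ on $\Sigma$. So on $\Sigma$ the loops $B_t=e^{tX}e^{-tY}=e^{t(X-Y)}$ are homomorphisms.

The loops $t\mapsto B_t\,(A_t(I+tR))^{-1}$ are defined over all of $\mathbb R^n$. Their family is therefore homotopic to the constant family $\gamma^j$, for $j=0$ or $1$. On $\Sigma_j$ the family $B$ is then homotopic to $\gamma^{2j}f$, hence to $f$. This contradicts 5.1. $\square$

**Remark.** By 3.4 and 5.2, for $n=3$ and for $n\ge5$ the least number of unconstrained exponentials needed to represent all elements of $\mathcal G$ is exactly three, on every $M$.

## 6. Surfaces

**6.1. Theorem.** *Let $n=2$. If $\alpha<0$ then $N=\infty$. If $\alpha>0$ then $N=2$ for orientable $M$, and $N=3$ for non orientable $M$.*

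*Proof.* Let $\alpha<0$. The eigenvalues of an admissible $X$ have imaginary parts of modulus less than $\pi\sqrt{-8\alpha}$. So the path $e^{tX}v$, $0\le t\le1$, turns by at most $c=\pi+\pi\sqrt{-8\alpha}$, for every vector $v\ne0$. Take $A=e^{\phi J}$, where $\phi$ has compact support in an open disc and $J$ is the rotation by $\pi/2$. If $A$ is a product of $k$ admissible exponentials, apply the corresponding paths successively to a unit vector field on the disc. The total turning angle is continuous and congruent to $\phi$ modulo $2\pi$, so it differs from $\phi$ by a constant. Thus the oscillation of $\phi$ is at most $2kc$. Since $\phi$ is arbitrary, $N=\infty$.

From now on let $\alpha>0$. Some elements of $\mathcal G$ take the value $\operatorname{diag}(-1,-2)$, which has no real logarithm, so $N\ge2$. Each element of $\mathcal K$ is the exponential of a skew field with compact support, as we see by lifting its null homotopy. If $M$ is orientable, 4.1 with $F=TM$ now gives $N=2$.

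Let $M$ be non orientable. We first show $N\le3$. Write $A=Ke^S$ with $S$ symmetric, and let $C$ be the compact set where $\operatorname{tr}(S_0^2)\ge16\pi^2\alpha$. If $C\ne M$, then $C$ lies in an open surface, which is homotopy equivalent to a graph. If $C=M$, then $M$ is compact and has a line field, so it is the Klein bottle. In both cases $w_1$ is induced near $C$ by a map to the circle. So $C$ is covered by two orientable open sets $O_1,O_2$, with rotations $J_1,J_2$ by $\pi/2$.

Choose a partition of unity $\chi_1,\chi_2$ on $M$ with $C_i:=C\cap\operatorname{supp}\chi_i\subset O_i$. Choose functions $0\le\phi_i\le\pi/2$ with compact support in $O_i$, equal to $\pi/2$ on $C_i$. If $\pm s$ are the eigenvalues of $S_0$, then $U_i=e^{\phi_iJ_i}e^{\chi_iS}$ satisfies
$$\frac{\operatorname{tr}U_i}{\sqrt{\det U_i}}=2\cos\phi_i\cosh(\chi_is).$$
This lies in $[0,2]$ on $C$, and in $[0,2\cosh s]$ elsewhere. Hence the principal logarithm $L_i$ of $U_i$ exists and is admissible. Formula $(*)$ of 4.2 now gives three admissible factors.

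For the lower bound take an orientation reversing simple closed curve. Choose $A\in\mathcal G$ equal to $\operatorname{diag}(\lambda,\lambda^{-1})$ along it, with respect to the tangent and normal lines. Suppose that $A=e^Xe^Y$ with admissible $X,Y$. Along the curve $A=e^{X_0}e^{Y_0}$, and the traces of both factors are bounded by a constant depending only on $\alpha$. So if $a,d$ are the diagonal entries of $e^{X_0}$, then $a+d$ and $\lambda d+a/\lambda$ are bounded by this constant.

For large $\lambda$ this forces $|ad|<1$. Since $\det e^{X_0}=1$, the off diagonal entries vanish nowhere. They identify the tangent and normal line bundles of the curve, which is impossible. $\square$
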